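\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\O{{\mathcal O}}
\def\D{{\mathcal D}}
\def\M{{\mathcal M}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\indrad}{{\rm ind}_{\rm rad}}
\newcommand{\indhom}{{\rm ind}_{\rm hom}}
\newcommand{\rindrad}{{\rm rind}_{\rm rad}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ch}{{\rm Ch}\,}
\newcommand{\CC}{{\rm CC}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\re}{{\rm Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{corollary}
{\smallskip\noindent{\bf Corollary\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\square$}\smallskip\par}

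\title{On equivariant indices of 1-forms on varieties with arbitrary singularities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let a finite group $G$ act on a germ of a complex analytic variety, with no restriction on its
singularities, and let $\omega$ be an invariant holomorphic 1-form with an isolated singular point.
We show that the reduced equivariant radial index of $\omega$ is the Euler characteristic, in the
representation ring of $G$, of the Du Bois complex with the differential $\omega\wedge$. The character
of each cohomology group is determined as well. The proof rests on a local fixed point formula for
equivariant holonomic $\D$-modules. The same formula computes the equivariant GSV-index on an arbitrary
smoothing and the index defined by K\"ahler forms on varieties with non-isolated singularities.
\end{abstract}

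%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf 1. Introduction.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The index of an isolated zero of a holomorphic 1-form on a manifold has two descriptions: it counts
the zeroes of a perturbation, and it is the dimension of a local algebra. On a singular variety they
lead to different notions. The first one gives the radial index, which makes sense on every variety:
\cite{EG-Dedicata, EG-Survey}. The second one gives the homological index, introduced for vector fields
in \cite{G-M} and for 1-forms in \cite{EGS}. The homological index of a 1-form requires the singular
point of the variety to be isolated, and even then it usually differs from the radial index.

If a finite group $G$ preserves the variety and the 1-form, the radial index becomes an element of the
Burnside ring $A(G)$, see \cite{EG-EuJM}, and thus gives an element of the representation ring $R(G)$.
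S.M.~Gusein-Zade and F.I.~Mamedova proved that on a {\em smooth} germ this element equals the
equivariant homological index: \cite{GZM}. For differentials of functions this goes back to
C.T.C.~Wall \cite{Wall}. The difficulty is that an invariant 1-form need not have an invariant
perturbation with non-degenerate zeroes. In \cite{GZM} it is overcome by adding and splitting off
variables, a method which needs smoothness.

Without a group action, several algebraic formulae are known on arbitrary varieties. The radial index
is an intersection number with a characteristic cycle (\cite{EG-Dedicata, ST}), and Kashiwara's index
theorem expresses such cycles through $\D$-modules: \cite{BDK, Gi}. M.~Zach computed the Euler
obstruction from a complex on the Nash modification: \cite{Zach}. C.~Sabbah described the dimensions of
the spaces of vanishing cycles of a function by Koszul complexes of mixed Hodge modules: \cite{Sab99}.
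In the equivariant setting the closest results known to us are the theories of Lefschetz classes of
$\D$-modules and of constructible sheaves (\cite{Gu, RTT, MT}) and of equivariant Hirzebruch classes
(\cite{CMSS}). In particular, \cite{RTT} expresses a Lefschetz class in Hochschild homology through the
equivariant Chern character of the graded module.

Here we remove all assumptions on the singularities from the theorem of \cite{GZM}. We show that the
reduced equivariant radial index is a homological index on {\em every} complex analytic $G$-variety,
provided that K\"ahler forms are replaced by the Du Bois complex (Theorem~\ref{main}). Moreover, we find
the representation of $G$ on each cohomology group. This extends Wall's theorem to all varieties. It also
shows that on a complete intersection, whatever its singular locus, the index is the class of an actual
representation. These statements come from an index theorem with coefficients in an arbitrary
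equivariant holonomic $\D$-module (Theorem~\ref{index}), whose proof does not perturb the 1-form. From it
we also derive a formula for the radial index in terms of a resolution, a formula for the equivariant
GSV-index of any smoothing, and a topological formula for the index defined by K\"ahler forms on
varieties with non-isolated singularities (Theorem~\ref{kaehler}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf 2. Radial and homological indices with coefficients.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let a finite group $G$ act linearly on $V=\C^N$. Varieties, sheaves and forms on $V$ are regarded as
germs at the origin. We fix a $G$-invariant holomorphic 1-form $\omega$ on $V$ and denote its graph by
$\Gamma\subset T^*V$.

Let $X\subset V$ be an invariant analytic subvariety of dimension $n$. We take an invariant Whitney
stratification of $X$ such that the origin is a stratum and the isotropy group is constant along each
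stratum. The form $\omega$ has an {\em isolated singular point} on $X$ if it has no zeroes on the strata
of positive dimension. In this case one can change $\re\omega$ inside a small ball into an invariant form
which is radial at the origin and has finitely many other singular points, near each of which it is
radial in the directions transversal to the stratum. These points, counted with their indices on the
strata, together with the origin represent the class $\indrad^G(\re\omega;X,0)\in A(G)$: \cite{EG-EuJM}.
The {\em reduced equivariant radial index} $\rindrad^G(\omega;X,0)$ is $(-1)^n$ times the image of this
class in $R(G)$.

The trace of $g\in G$ on a permutation representation is the number of fixed points, and the fixed point
set $X^g$ is a union of strata. Therefore
\begin{equation}\label{char}
\tr\left(g\,|\,\rindrad^G(\omega;X,0)\right)=(-1)^n\,\indrad(\re\omega;X^g,0)\,.
\end{equation}

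Let $W\subset V$ be a linear subspace and let $\varphi$ be a complex-valued constructible function on $W$.
Its characteristic cycle $\CC(\varphi)$ in $T^*W$ depends linearly on $\varphi$ and is normalized by
$\CC({\rm Eu}_Z)=(-1)^{\dim Z}[T^*_ZW]$. Here $Z$ is an irreducible subvariety, ${\rm Eu}_Z$ is its Euler
obstruction and $T^*_ZW$ is its conormal variety.

\begin{definition}
If the graph of $\omega_{|W}$ meets the support of $\CC(\varphi)$ only over the origin, the {\em index}
$\ind(\omega;\varphi)$ is their intersection number.
\end{definition}

If $\omega$ has an isolated singular point on a subvariety $Z\subset W$, then
\begin{equation}\label{micro}
\ind(\omega;1_Z)=\indrad(\re\omega;Z,0)\,.
\end{equation}
For irreducible $Z$ this is \cite[Theorem~4]{EG-Dedicata}; see also \cite{ST}. The general case follows
since both sides satisfy the inclusion--exclusion formula. For $\omega=df$ the number (\ref{micro}) is $1$
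minus the Euler characteristic of the Milnor fibre of $f_{|Z}$.

Now we pass to the algebraic side. Let $\D$ be the sheaf of differential operators on $V$. For a holonomic
left $\D$-module $M$, the de Rham complex $\DR(M)=\Omega^\bullet_V\otimes M$ is placed in the degrees
$-N,\ldots,0$. The characteristic variety $\Ch M$ is a conic Lagrangian subvariety of $T^*V$. We do not
assume that $M$ is regular. Besides the basic theory (\cite{K-book}) we use two theorems of M.~Kashiwara.
\begin{itemize}
\item[(D1)] The complex $\DR(M)$ is constructible, and the characteristic cycle of the function
$x\mapsto\chi(\DR(M)_x)$ is the characteristic cycle of $M$: \cite{BDK}.
\item[(D2)] For a holomorphic function $y$ and $a\in\C$, the modules $M[y^{-1}]$ and $M[y^{-1}]y^a$ are
holonomic. For each germ $m\in M[y^{-1}]$ there is a non-zero polynomial $b(s)$ with
$b(s)\,my^s\in\D[s]\,my^{s+1}$: \cite{K78}.
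\end{itemize}

Let $M$ be $G$-equivariant. By (D1), for each $g\in G$ one has the constructible {\em trace function}
$$
\varphi_g(M)(x)=\sum_i(-1)^i\,\tr\left(g\,|\,H^i(\DR(M)_x)\right),\qquad x\in V^g.
$$
The function $\varphi_g(P)$ of an equivariant constructible complex $P$ is defined in the same way.

A finite-dimensional invariant space of generators gives an invariant good filtration on $M$. The module
$\gr M$ is finitely generated over the ring $S=\gr\D=\O_{V,0}[\xi_1,\ldots,\xi_N]$. Its class in the
Grothendieck group of equivariant $S$-modules supported on $\Ch M$ does not depend on the filtration and
is additive in exact sequences. (The usual proofs of these facts respect the action of $G$.) Let
$K(M,\omega)$ be the complex
\begin{equation}\label{koszul}
0\to\gr M\to\Omega^1_V\otimes\gr M\to\ldots\to\Omega^N_V\otimes\gr M\to 0\,,
\end{equation}
placed in the degrees $-N,\ldots,0$, whose differential is the exterior product by
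$\omega-\sum\xi_i\,dz_i$. It is the Koszul complex of the equations of $\Gamma$, so it represents
$(\Omega^N_V\otimes\gr M)\otimes^L_S\O_\Gamma$. We say that $\omega$ has an {\em isolated singular point
with respect to} $M$ if $\Gamma$ meets $\Ch M$ only over the origin. Then the cohomology of
(\ref{koszul}) is finite-dimensional.

\begin{definition}
The {\em equivariant homological index with coefficients in} $M$ is
$$
\indhom^G(\omega;M)=\sum_i(-1)^i\,[H^i(K(M,\omega))]\in R(G)\,.
$$
\end{definition}

For $M=\O_V$ this is the class of $\Omega^N_{V,0}/\omega\wedge\Omega^{N-1}_{V,0}$, i.e., the index of
\cite{GZM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf 3. Localization at the fixed subspace.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section and in the next one we fix $g\in G$, and equivariance refers to the cyclic group generated
by $g$. Let $x_1,\ldots,x_d,y_1,\ldots,y_c$ be linear coordinates on $V$ with $g x_i=x_i$ and
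$g y_j=\zeta_jy_j$, $\zeta_j\ne1$. We denote the dual coordinates by $\xi_i$ and $\eta_j$, so that
$g\eta_j=\zeta_j^{-1}\eta_j$. The fixed point set of $g$ in $T^*V$ is $T^*V^g=\{y=\eta=0\}$. Put
$\overline S=S/\langle y,\eta\rangle$.

Let $M$ be an equivariant holonomic module. An analytic subset of a Lagrangian variety is isotropic. Hence
$\Ch M\cap T^*V^g$ has dimension at most $d$. This set contains the supports of the $\overline S$-modules
$\Tor^S_i(\gr M,\overline S)$. Since $g$ acts trivially on $\overline S$, these modules split into
eigenmodules, which we mark by the eigenvalue $\lambda$. Let $[T]_d$ denote the $d$-dimensional cycle of an
$\overline S$-module $T$.

\begin{definition}
The {\em fixed cycle} of $M$ is the cycle in $T^*V^g$ with complex coefficients
$$
Z_g(M)=\prod_{j=1}^c\frac{\zeta_j}{1-\zeta_j}\cdot
\sum_{i,\lambda}(-1)^i\,\lambda\,\left[\Tor^S_i(\gr M,\overline S)_\lambda\right]_d\,.
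$$
\end{definition}

It does not depend on the filtration and is additive in $M$. For $g=1$ it is the characteristic cycle of
$M$. The following statement is a form of the localization principle of \cite{AS}.

\begin{proposition}\label{loc}
If $\omega$ has an isolated singular point with respect to $M$, the trace of $g$ on the homological index
of $\omega$ with coefficients in $M$ is the intersection number of $Z_g(M)$ with the graph of
$\omega_{|V^g}$.
\end{proposition}

\begin{proof}
Write $\omega=\sum a_i\,dx_i+\sum b_j\,dy_j$. Invariance gives $b_j(x,0)=0$. Hence the submanifold
$\Gamma^g=\Gamma\cap\{y=0\}$ lies in $T^*V^g$ and is the graph of $\omega_{|V^g}$. We compute the number
$$
\tau=\sum_i(-1)^i\,\tr\left(g\,|\,\Tor_i^S(\gr M,\O_{\Gamma^g})\right)
$$
in two ways.

First, the Koszul complex of $y_1,\ldots,y_c$ resolves $\O_{\Gamma^g}$ over $\O_\Gamma$. The spaces
$\Tor^S_i(\gr M,\O_\Gamma)$ are finite-dimensional, and therefore
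$$
\tau=\prod_j(1-\zeta_j)\cdot\sum_i(-1)^i\,\tr\left(g\,|\,\Tor_i^S(\gr M,\O_\Gamma)\right).
$$
The element $g$ multiplies the generator $dx\wedge dy$ of $\Omega^N_V$ by $\prod\zeta_j$. So the trace in
the statement equals $\tau\cdot\prod\zeta_j/(1-\zeta_j)$.

Second, the Koszul complex of the $d$ invariant functions $\xi_i-a_i(x,0)$ resolves $\O_{\Gamma^g}$ over
$\overline S$. By the change of rings spectral sequence, $\tau=\sum(-1)^i\lambda\,\chi_{i,\lambda}$, where
$\chi_{i,\lambda}$ is the Euler characteristic of this Koszul complex with coefficients in
$\Tor^S_i(\gr M,\overline S)_\lambda$. This module has dimension at most $d$. By Serre's multiplicity
formula (\cite[Chapters IV, V]{Serre}), $\chi_{i,\lambda}$ is the intersection number of its
$d$-dimensional cycle with $\Gamma^g$.
\end{proof}

\begin{proposition}\label{supported}
If $M$ is supported on $V^g$, then $Z_g(M)=\CC(\varphi_g(M))$.
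\end{proposition}

\begin{proof}
Let $M_0\subset M$ be the common kernel of the functions $y_j$. By Kashiwara's equivalence, $M_0$ is a
holonomic module on $V^g$ and $M=M_0[\partial_{y_1},\ldots,\partial_{y_c}]$. Let $C_\lambda$ be the
characteristic cycle of the eigenmodule $(M_0)_\lambda$.

One can take $\gr M=(\gr M_0)[\eta]$. The elements $\eta_j$ form a regular sequence on this module and the
elements $y_j$ act by zero. Thus $\Tor^S_\bullet(\gr M,\overline S)$ is the tensor product of $\gr M_0$ and
the exterior algebra on $y_1,\ldots,y_c$. This gives
$Z_g(M)=\prod\zeta_j\cdot\sum_\lambda\lambda\,C_\lambda$.

The inclusion $\DR(M_0)\otimes dy_1\wedge\ldots\wedge dy_c\to\DR(M)$ is an equivariant quasi-isomorphism.
Applying (D1) to each $(M_0)_\lambda$, we get the same expression for $\CC(\varphi_g(M))$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf 4. Twisting by a power of a coordinate.}
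%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $y$ be one of the $N$ coordinates, $gy=\zeta y$ (the value $\zeta=1$ is allowed), and suppose that $y$
acts bijectively on an equivariant holonomic module $M$. The module $My^a$, $a\in\C$, is the $\O_V$-module
$M$ with $\partial_y$ replaced by $\partial_y+a/y$. Since $\partial_y$ and $1/y$ have the same eigenvalue,
the given action of $g$ on $M$ makes $My^a$ equivariant. In other words, $g$ fixes the symbol $y^a$. For
an integer $k$, the map
\begin{equation}\label{shift}
My^{a+k}\to My^a,\qquad m\,y^{a+k}\mapsto(y^km)\,y^a,
\end{equation}
is an isomorphism of $\D$-modules which multiplies the eigenvalues of $g$ by $\zeta^k$. We shall show that,
nevertheless, neither $Z_g$ nor $\varphi_g$ changes under twisting. The use of the family $My^s$ for the
study of characteristic cycles is borrowed from \cite{Gi}.

\begin{proposition}\label{twist}
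For all $a\in\C$ one has $Z_g(My^a)=Z_g(M)$.
\end{proposition}

\begin{proof}
We work with stalks at the origin. Let $U\subset M$ be a finite-dimensional invariant space of generators.
For $j\ge0$ put
$$
L_j=\D[s]\cdot(y^{-j}U)\,y^s\subset M[s]y^s.
$$
These modules increase with $j$. Their union is a $\D[y^{-1}][s]$-module containing $Uy^s$, so it is all
of $M[s]y^s$. By (D2) there is a polynomial $b\ne0$ with $b(s-j)L_j\subset L_{j-1}$ for all $j\ge1$.

Let $A$ be the set of the numbers $-k$ and $a-k$ with integer $k\ge k_0$. We shall increase $k_0$ finitely
many times. If $k_0$ is large, then $b(\alpha-j)\neq0$ for all $\alpha\in A$ and $j\ge1$. Hence $s-\alpha$
acts bijectively on $M[s]y^s/L_0$, and
$$
L_0/(s-\alpha)L_0\cong My^\alpha\qquad\mbox{for }\alpha\in A\,.
$$

Filter $L_0$ by the order of the operators, giving $s$ the order zero. Then $\gr L_0$ is finitely generated
over $S[s]$, and the modules $T_{i,\lambda}=\Tor_i^S(\gr L_0,\overline S)_\lambda$ are finitely generated
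over $\overline S[s]$. Together they have finitely many associated primes, and a prime contains at most one
element of the form $s-\alpha$. So we may assume that $s-\alpha$ is injective on all these modules for
$\alpha\in A$. For the quotient filtration on $My^\alpha$ this gives
$\gr(My^\alpha)=\gr L_0/(s-\alpha)\gr L_0$ and
\begin{equation}\label{fibre}
\Tor_i^S(\gr(My^\alpha),\overline S)_\lambda=T_{i,\lambda}/(s-\alpha)T_{i,\lambda}\,.
\end{equation}

By (\ref{shift}), all the modules (\ref{fibre}) are supported on the set
$(\Ch M\cup\Ch My^a)\cap T^*V^g$, which has dimension at most $d$. Let ${\mathfrak p}\subset\overline S$ be
the ideal of one of its $d$-dimensional components. Put $B=\overline S_{\mathfrak p}[s]$ and
$T=(T_{i,\lambda})_{\mathfrak p}$. The module $T/(s-\alpha)T$ has finite length and is supported at the
maximal ideal ${\mathfrak n}_\alpha=\langle{\mathfrak p},s-\alpha\rangle$ of $B$. We claim that its length
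does not depend on $\alpha\in A$ if $k_0$ is large.

Take a finite filtration of $T$ with quotients $B/{\mathfrak q}$, where the ideals ${\mathfrak q}$ are prime.
If ${\mathfrak q}\not\subset{\mathfrak p}B$, then ${\mathfrak q}$ lies in only finitely many of the ideals
${\mathfrak n}_\alpha$, and we exclude these values of $\alpha$. If ${\mathfrak q}\subsetneq{\mathfrak p}B$,
then $T$ has dimension at least $2$ at ${\mathfrak n}_\alpha$, which contradicts the finiteness of the
length. Each remaining quotient is $B/{\mathfrak p}B$, the polynomial ring in $s$ over a field, and
contributes $1$ to the length. This proves the claim.

It follows that $Z_g(My^{a-k})=Z_g(My^{-k})$ for large $k$. By (\ref{shift}), these two cycles are
$\zeta^kZ_g(My^a)$ and $\zeta^kZ_g(M)$.
\end{proof}

\begin{proposition}\label{vanish}
If $\zeta\ne1$, then $Z_g(M)=0$ and $\varphi_g(M)=0$.
\end{proposition}

\begin{proof}
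The isomorphism (\ref{shift}) gives $Z_g(M)=\zeta Z_g(My^1)$ and $\varphi_g(M)=\zeta\varphi_g(My^1)$. So the
first equation follows from Proposition~\ref{twist}. For the second one it is enough to show that
$\varphi_g(My^1)=\varphi_g(M)$.

Let $e$ be the order of $g$. Consider the finite map
$$
\pi:V\to\C^N,\qquad (x,y_1,\ldots,y_c)\mapsto(x,y_1^e,\ldots,y_c^e)\,.
$$
Since $\pi\circ g=\pi$, the element $g$ acts on the holonomic modules $M^i={\mathcal H}^i\pi_+M$, and they
split into eigenmodules $M^i_\lambda$. The de Rham functor commutes with proper direct images, and a point
$x\in V^g$ is the only preimage of $\pi(x)$. Therefore
\begin{equation}\label{push}
\varphi_g(M)(x)=\sum_{i,\lambda}(-1)^i\,\lambda\,\chi\left(\DR(M^i_\lambda)_{\pi(x)}\right).
\end{equation}

Let $u$ be the coordinate on the target with $\pi^*u=y^e$. The projection formula for the $\O$-flat
$\D$-module $\O[u^{-1}]$ shows that $u$ acts bijectively on $M^i$. The projection formula for
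$\O[u^{-1}]u^{1/e}$ shows that the replacement of $M$ by $My^1$ replaces each $M^i_\lambda$ by
$M^i_\lambda u^{1/e}$. By Proposition~\ref{twist}, applied to the trivial group, these two modules have the
same characteristic cycle. By (D1), the right hand side of (\ref{push}) does not change.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf 5. The equivariant index theorem for holonomic modules.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The two types of modules considered above are enough to treat the general case.

\begin{theorem}\label{index}
Let $M$ be a $G$-equivariant holonomic $\D$-module on $(V,0)$ and let $g\in G$. Then
$$
Z_g(M)=\CC(\varphi_g(M))\,.
$$
If $\omega$ has an isolated singular point with respect to $M$, then the index $\ind(\omega;\varphi_g(M))$
is defined and
$$
\tr\left(g\,|\,\indhom^G(\omega;M)\right)=\ind(\omega;\varphi_g(M))\,.
$$
\end{theorem}

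\begin{proof}
We may assume that $g$ generates $G$. Both sides of the first equation are additive in $M$. We prove it for
modules supported on $\{y_1=\ldots=y_j=0\}$ by descending induction on $j$. The case $j=c$ is
Proposition~\ref{supported}. For $j<c$ consider the exact sequence
$$
0\to M'\to M\to M[y_{j+1}^{-1}]\to M''\to0\,.
$$
Its terms are equivariant, and they are holonomic by (D2). The modules $M'$ and $M''$ are supported on
$\{y_1=\ldots=y_{j+1}=0\}$, so the equation holds for them. For $M[y_{j+1}^{-1}]$ both sides vanish by
Proposition~\ref{vanish}. Hence the equation holds for $M$. The case $j=0$ is the first statement.

In particular, the support of $\CC(\varphi_g(M))$ lies in $\Ch M\cap T^*V^g$. The second statement now
follows from Proposition~\ref{loc}.
\end{proof}

\begin{remark}
The induction concerns only cycles. So $\omega$ need not have an isolated singular point with respect to
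the auxiliary modules. For $M=\O_V$ one has $\varphi_g(M)=(-1)^N$ on $V^g$, and the equations (\ref{char})
and (\ref{micro}) turn Theorem~\ref{index} into the main theorem of \cite{GZM}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf 6. Coincidence of the indices on arbitrary varieties.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A mixed Hodge module on $V$ gives a holonomic module $M$ with a distinguished good filtration (the Hodge
filtration) and a rational structure on the perverse sheaf $\DR(M)$. We use the following results of
M.~Saito, which hold in the analytic setting.
\begin{itemize}
\item[(H1)] Mixed Hodge modules form an abelian category, and their morphisms are strictly compatible with
the Hodge filtration: \cite[5.1.14]{S88}, \cite[Section~2]{S90}.
\item[(H2)] For the Hodge filtration on $M\neq 0$, the module $\gr M$ is Cohen--Macaulay of dimension $N$.
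For pure modules this is \cite[5.1.13]{S88}, and the mixed case follows by taking extensions.
\item[(H3)] Let $h$ be a holomorphic function and let $j$ be the inclusion of the set $\{h\ne0\}$. The
perverse sheaf $j_!\Q[N]$ underlies a canonical mixed Hodge module. The adjunction maps between such
sheaves, and the functor of nearby cycles of $h$, lift to mixed Hodge modules:
\cite[Sections~2, 3]{S90}.
\end{itemize}
For a mixed Hodge module, the complex $K(M,\omega)$ is always formed with the Hodge filtration.

\begin{proposition}\label{conc}
Let $M$ be a $G$-equivariant mixed Hodge module and let $\omega$ have an isolated singular point with
respect to it. Then $K(M,\omega)$ has cohomology only in degree zero. The character of this cohomology
group is $g\mapsto\ind(\omega;\varphi_g(M))$.
\end{proposition}

\begin{proof}
If the point $p=(0,\omega(0))$ is not in $\Ch M$, the complex is exact. Otherwise the $N$ equations of
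$\Gamma$ form a system of parameters for $(\gr M)_p$. By (H2) they form a regular sequence. In both cases
the character is given by Theorem~\ref{index}.
\end{proof}

Let $X\subset V$ be an arbitrary invariant subvariety of dimension $n$. Choose invariant functions
$h_1,\ldots,h_r$ whose common zero set is $X$. For $I\subset\{1,\ldots,r\}$, let $j_I$ be the inclusion of
the set where $\prod_{i\in I}h_i\ne0$, and let $C_I$ be the mixed Hodge module of (H3) with the perverse
sheaf $j_{I!}\Q[N]$. The modules
$$
C^{-k}=\bigoplus_{|I|=k}C_I
$$
with the alternating sums of the adjunction maps form a complex $C^\bullet$, on which the group $G$ acts.
The corresponding complex of the sheaves $j_{I!}\Q$ is a resolution of $\Q_X$. Therefore
$\DR(H^{i-N}(C^\bullet))$ is equivariantly isomorphic to the perverse cohomology sheaf
$$
P^i={}^p{\mathcal H}^i(\C_X)\,.
$$

\begin{definition}
The {\em Du Bois complex with the differential} $\omega\wedge$ is the total complex of
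$K(C^\bullet,\omega)$ shifted by $[-N]$. Its cohomology groups at the origin are denoted by
$H^i(X,\omega)$.
\end{definition}

The name has the following reason. Give $\Omega^k_V\otimes{\rm gr}_lC^\bullet$ the weight $p=k-l$ (with
$\gr\O_V={\rm gr}_0\O_V$). The product by $\omega$ raises the weight by one, and the rest of the
differential preserves it. For an algebraic variety $X$, the part of weight $p$ is quasi-isomorphic to
$\underline\Omega^p_X[-p]$, where $\underline\Omega^p_X$ is the $p$th graded piece of the complex of
Du Bois: \cite{DB, S00}. Thus our complex is
$\underline\Omega^0_X\to\underline\Omega^1_X\to\ldots\to\underline\Omega^n_X$, with the arrows
$\omega\wedge$. For $X=V$ it is the complex of \cite{EGS, GZM}. This interpretation is not used in the
proofs.

\begin{theorem}\label{main}
Let a $G$-invariant holomorphic 1-form $\omega$ have an isolated singular point on an arbitrary complex
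analytic $G$-variety $(X,0)$ of dimension $n$.
\begin{itemize}
\item[1)] The spaces $H^i(X,\omega)$ are finite-dimensional, and
$$
\rindrad^G(\omega;X,0)=\sum_i(-1)^{n-i}\,[H^i(X,\omega)]\in R(G)\,.
$$
\item[2)] The character of $H^i(X,\omega)$ is $g\mapsto\ind(\omega;\varphi_g(P^i))$. In particular, this
representation does not depend on the functions $h_1,\ldots,h_r$.
\item[3)] If $\omega=df$ and $F$ is the Milnor fibre of $f_{|X}$, then $H^i(X,df)$ is isomorphic, as a
$G$-module, to the reduced cohomology group $\widetilde H^{i-1}(F;\C)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $M^i=H^{i-N}(C^\bullet)$. The variety $\Ch M^i$ is the microsupport of $P^i$. It lies in the union of
the conormal bundles to the strata of $X$ (\cite[Chapters VIII, X, XI]{KS}). So $\omega$ has an isolated
singular point with respect to $M^i$.

By (H1), the cohomology modules of the complex $\gr C^\bullet$ are the modules $\gr M^i$. Hence there is an
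equivariant spectral sequence
$$
E_2^{k,i}=H^k(K(M^i,\omega))\ \Longrightarrow\ H^{k+i}(X,\omega)\,.
$$
By Proposition~\ref{conc} it is concentrated in the column $k=0$. This gives
$H^i(X,\omega)\cong H^0(K(M^i,\omega))$, and with it the finiteness and the statement 2).

Trace functions are additive, and $g$ acts trivially on the stalks of $\C_X$. Therefore
$\sum(-1)^i\varphi_g(P^i)=1_{X^g}$. By 2) and (\ref{micro}), the trace of $g$ on the right hand side of the
equation in 1) is $(-1)^n\indrad(\re\omega;X^g,0)$. By (\ref{char}), the left hand side has the same trace.
This proves 1).

For 3) we may assume that $f(0)=0$. Let $P$ be a perverse sheaf on $X$, constructible with respect to the
stratification, and let $\Phi(P)$ be the cohomology of a small ball relative to $F$ with coefficients in
$P$. The vanishing cycles of $P$ are perverse (\cite[Section~10.3]{KS}) and supported at the origin. So
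$\Phi(P)$ is concentrated in degree zero. It follows that $\widetilde H^{i-1}(F;\C)\cong\Phi(P^i)$.
Computing with an invariant triangulation, one gets
$$
\tr\left(g\,|\,\Phi(P^i)\right)=\varphi_g(P^i)(0)-\int_{F^g}\varphi_g(P^i)\,d\chi\,.
$$
The function $\varphi_g(P^i)$ is a linear combination of the functions $1_Z$, where $Z$ runs through the
closures of the strata of $X^g$, and $\ind(df;1_Z)=1-\chi(F\cap Z)$. Thus the right hand side equals
$\ind(df;\varphi_g(P^i))$. By 2), the two representations have the same character.
\end{proof}

\begin{corollary}
Suppose that $\C_X[n]$ is perverse. This holds, for example, for complete intersections with singular loci
of any dimension and for their quotients by finite groups. Then $\rindrad^G(\omega;X,0)$ is the class of
the representation $H^n(X,\omega)$. In particular, for all $g\in G$,
$$
|\indrad(\re\omega;X^g,0)|\le(-1)^n\,\indrad(\re\omega;X,0)\,.
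$$
\end{corollary}

\begin{remark}
An element of $A(G)$ is determined by its numbers of $H$-fixed points for the subgroups $H\subset G$. For
$\indrad^G(\re\omega;X,0)$ these numbers are $\indrad(\re\omega;X^H,0)$, and by Theorem~\ref{main} they equal
$\sum(-1)^i\dim H^i(X^H,\omega)$. So the non-reduced index is also given by homological formulae, although
one has to use all the varieties $X^H$.

It was noted in \cite{GZM} that the radial index satisfies the Sebastiani--Thom formula on products of
singular varieties, where the homological index was not defined. By Theorem~\ref{main}, the index defined
by the Du Bois complex satisfies this formula on all products.
\end{remark}

The radial index can also be written without $\D$-modules. Let $X\ne V$ and let $\pi:Y\to V$ be a projective
equivariant modification such that $Y$ is smooth, $\pi$ is an isomorphism over $V\setminus X$, and
$E=\pi^{-1}(X)$ is a divisor with simple normal crossings.

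\begin{proposition}
Suppose that $\omega$ has an isolated singular point on $X$ and no zeroes on $V\setminus X$. Then the
hypercohomology groups
${\mathbb H}^i=R^i\pi_*(\Omega^\bullet_Y(\log E),\pi^*\omega\wedge)_0$ are finite-dimensional, and
$$
(-1)^n\,\rindrad^G(\omega;X,0)=(-1)^N\left[\Omega^N_{V,0}/\omega\wedge\Omega^{N-1}_{V,0}\right]
-\sum_i(-1)^i\,[{\mathbb H}^i]\,.
$$
\end{proposition}

\begin{proof}
In terms of right modules, the filtered direct image of the mixed Hodge module $\O_Y(*E)$ is
$R\pi_*(\Omega^\bullet_Y(\log E)\otimes\pi^*\D)[N]$, and this filtered complex is strict:
\cite[2.14, 3.11]{S90}; see also \cite{MP}. Let $M^i$ be the left module corresponding to its cohomology in
degree $i-N$. Then $\DR(M^i)={}^p{\mathcal H}^i(Rj_*\C)$, where $j$ is the inclusion of $V\setminus X$. So
$\omega$ has an isolated singular point with respect to each $M^i$.

By strictness, the complex $R\pi_*(\Omega^\bullet_Y(\log E)[\xi],\sum\xi_k\,\pi^*dz_k\wedge)$ has the
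cohomology modules $\Omega^N_V\otimes\g M^i$. Its derived tensor product with $\O_\Gamma$ computes the groups
${\mathbb H}^i$. Hence these groups are finite-dimensional, and by Theorem~\ref{index} the trace of $g$ on
$\sum(-1)^i[{\mathbb H}^i]$ is $\ind(\omega;\varphi_g(Rj_*\C))$.

At a point $x\in X^g$ the function $\varphi_g(Rj_*\C)$ equals $\chi(B^g\setminus X)$, where $B$ is a small
ball centred at $x$. This number is zero, because the link of a complex analytic germ has Euler
characteristic zero. Thus $\varphi_g(Rj_*\C)=1_{V^g}-1_{X^g}$. It remains to apply (\ref{char}),
(\ref{micro}) and Theorem~\ref{index} for $M=\O_V$.
\end{proof}

In \cite{GZM} the equivariant GSV-index on an isolated complete intersection singularity is identified
with a homological index. There is an analogous statement for every smoothing. Let ${\mathcal X}\subset V$
be an invariant variety of pure dimension $n+1$ and let $h$ be an invariant function such that the fibres
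$X_t={\mathcal X}\cap\{h=t\}$ have dimension $n$ and are smooth for $t\ne0$. The singularities of $X_0$
may be arbitrary. Let $\Psi$ be the mixed Hodge module whose perverse sheaf is the sheaf of nearby cycles
$\psi_h\Q_{\mathcal X}[n]$. Suppose that $\Gamma$ meets the limit $\Lambda=\lim_{t\to0}T^*_{X_t}V$ only
over the origin. Then $\omega_{|X_t}$ has finitely many zeroes near the origin, and one defines
$$
{\rm rind}^G_{\rm GSV}(\omega)=\sum_{[p]}{\rm Ind}_{G_p}^G\,\rindrad^{G_p}(\omega;X_t,p)\,,
$$
the sum being taken over the orbits of these zeroes.

\begin{proposition}
The index ${\rm rind}^G_{\rm GSV}(\omega)$ is the class of the representation $H^0(K(\Psi,\omega))$.
\end{proposition}

\begin{proof}
Characteristic cycles commute with specialization: \cite{Sab85}. Hence $\Ch\Psi=\Lambda$, and
Proposition~\ref{conc} applies. The Lefschetz formula for the local Milnor fibres of $h$ gives
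$\varphi_g(\Psi)=(-1)^n\psi_h(1_{{\mathcal X}^g})$. Therefore $\CC(\varphi_g(\Psi))$ is the limit of the
cycles $(-1)^n\CC(1_{X_t^g})$. Their supports lie in $T^*_{X_t}V$, so their intersection number with the
graph of $\omega_{|V^g}$ is preserved in the limit. This number is $(-1)^n$ times the sum of the indices of
the zeroes of $\re\omega$ on $X^g_t$. By (\ref{char}) and the formula for an induced character, it is the
trace of $g$ on ${\rm rind}^G_{\rm GSV}(\omega)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf 7. K\"ahler forms on varieties with non-isolated singularities.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Finally we return to the modules $\Omega^p_X$ of K\"ahler forms used in \cite{EGS, GZM}. There the complex
$(\Omega^\bullet_X,\omega\wedge)$ is cut off at $p=n$. If the singular locus of $X$ has positive dimension,
this creates infinite-dimensional cohomology. We therefore keep all the terms, $0\le p\le N$.

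Following \cite{KSaito}, we call $X$ {\em holonomic} if it has a finite analytic stratification such that,
at each point, the holomorphic vector fields tangent to $X$ span the tangent space to the stratum. If $v$
is such a vector field, the contraction with $v$ is a homotopy between zero and the multiplication by
$\omega(v)$. So the complex $(\Omega^\bullet_X,\omega\wedge)$ is exact wherever the restriction of $\omega$
to the stratum does not vanish.

\begin{theorem}\label{kaehler}
Suppose that the complex $(\Omega^\bullet_X,\omega\wedge)$ is exact outside the origin, and that either $X$
is holonomic or $\omega(0)=0$. Then the de Rham complex $(\Omega^\bullet_X,d)$ is constructible, and for
all $g\in G$ one has
$$
\sum_i(-1)^i\,\tr\left(g\,|\,H^i(\Omega^\bullet_{X,0},\omega\wedge)\right)
=\ind\left(\omega;\varphi_g(\Omega^\bullet_X,d)\right).
$$
\end{theorem}

\begin{proof}
Consider the equivariant complex of right $\D$-modules $\M^p=\Omega^p_X\otimes_{\O_V}\D$ with the
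differential
$$
\alpha\otimes Q\mapsto d\alpha\otimes Q+\sum_k dz_k\wedge\alpha\otimes\partial_kQ\,.
$$
Its de Rham complex $\M^\bullet\otimes^L_\D\O_V$ is $(\Omega^\bullet_X,d)$. Filter $\M^p$ by the order of
the operators shifted by $p$. Then
$$
\gr\M^\bullet=\Big(\Omega^\bullet_X[\xi],\ \sum_k\xi_k\,dz_k\wedge\Big),\qquad
\gr\M^\bullet\otimes^L_S\O_\Gamma=(\Omega^\bullet_X,\omega\wedge)\,.
$$
Let $\Sigma\subset T^*V$ be the support of the cohomology of $\gr\M^\bullet$. By Nakayama's lemma, the
support of the cohomology of $(\Omega^\bullet_X,\omega\wedge)$ is the projection of $\Sigma\cap\Gamma$.
Hence $\Gamma$ meets $\Sigma$ only over the origin.

We claim that $\dim\Sigma\le N$. The set $\Sigma$ is conic, so each of its components contains the point
$(0,0)$. If $\omega(0)=0$, this point is an isolated point of the intersection of each component with the
$N$-dimensional manifold $\Gamma$, and the claim follows. If $X$ is holonomic, the contraction homotopy
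shows that the symbols of the vector fields tangent to $X$ vanish on $\Sigma$. So $\Sigma$ lies in the
union of the conormal bundles to the strata, and the claim follows again.

The spectral sequence of the filtered complex $\M^\bullet$ consists of finitely generated equivariant
$S$-modules. It starts with the modules $H^i(\gr\M^\bullet)$ and, after finitely many steps, ends with the
modules $\gr H^i(\M^\bullet)$. Let $M^i$ be the left module corresponding to $H^i(\M^\bullet)$. We see that
$\Ch M^i\subset\Sigma$. Thus the modules $M^i$ are holonomic, and $(\Omega^\bullet_X,d)$ is constructible by
(D1).

The equivariant Euler characteristic of the derived tensor product with $\O_\Gamma$ is additive on modules
supported on $\Sigma$. So it is the same for the first and the last page of the spectral sequence:
$$
\sum_i(-1)^i\,[H^i(\Omega^\bullet_{X,0},\omega\wedge)]=\sum_i(-1)^i\,\indhom^G(\omega;M^i)\,.
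$$
Since $\sum(-1)^i\varphi_g(M^i)=\varphi_g(\Omega^\bullet_X,d)$, the statement follows from
Theorem~\ref{index}.
\end{proof}

Thus the difference between the index defined by all K\"ahler forms and the radial index is caused only by
the failure of the Poincar\'e lemma. This lemma holds at every point where $X$ is weighted homogeneous with
positive weights in suitable local coordinates: \cite{Reiffen}. If it holds everywhere, then
$\varphi_g(\Omega^\bullet_X,d)=1_{X^g}$, and (\ref{char}) and (\ref{micro}) give the following statement.

\begin{corollary}
Let $X$ be holonomic and locally weighted homogeneous, and let $\omega$ have an isolated singular point
with respect to a stratification refining the holonomic one. Then
$$
\rindrad^G(\omega;X,0)=\sum_{i=0}^N(-1)^{n-i}\,[H^i(\Omega^\bullet_{X,0},\omega\wedge)]\in R(G)\,.
$$
\end{corollary}

The right hand side is computed directly from the equations of $X$. The corollary applies, for example, to
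unions of linear subspaces, generic determinantal varieties, normal toric varieties, quotient
singularities, and products of such varieties.

\end{document}
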